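# A positive rule for the Belkale–Kumar product in all classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a positive combinatorial rule for every structure constant of the Belkale–Kumar product on every flag variety of type A, B, C or D. For an isotropic Grassmannian the constant is, up to an explicit power of 2, a shifted Littlewood–Richardson number times a tensor product multiplicity for a symplectic or orthogonal group. We also show that the region-by-region product formula stated for $GL_n$ by Knutson–Purbhoo and by Searles is false in general, and we prove that it is an upper bound.

## 1. Introduction

Let $G$ be a connected complex reductive group, with maximal torus, Borel and parabolic subgroups $T\subset B\subset P$. Let $L\supset T$ be the Levi subgroup of $P$, let $\mathfrak u$ be the nilradical of $\mathfrak p$, and let $W^P$ be the set of minimal coset representatives. For $w\in W^P$ let $\sigma_w$ be the class of $\overline{B^-wP/P}$, and write $\sigma_u\sigma_v=\sum_w c_{uv}^w\sigma_w$.

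The *root-theoretic Young diagram* of $w$ is $\Phi_w=\{\beta>0: w\beta<0\}$. Two roots of $\mathfrak u$ lie in the same *region* if they agree on the centre of $\mathfrak l$. Call $(u,v,w)$ *balanced* if
$$|\Phi_u\cap R|+|\Phi_v\cap R|=|\Phi_w\cap R|\quad\text{for every region }R.$$
The Belkale–Kumar product [BK] has structure constants $b_{uv}^w=c_{uv}^w$ for balanced triples, and $b_{uv}^w=0$ otherwise (see [RR, KP] for this form of the definition).

### Previous results

* **Type A.** Richmond [Ri1] factored $b_{uv}^w$ into Littlewood–Richardson numbers, and Knutson and Purbhoo [KP] gave a puzzle rule. They also stated that $b_{uv}^w$ is a product of Littlewood–Richardson numbers, one for each region [KP, Theorem 3]. Searles's main theorem [Se, Theorem 1.2] recasts this as jeu de taquin performed independently in each region.
* **Extreme parabolics.** For cominuscule $G/P$ there is a jeu de taquin rule [TY]. For $P=B$ all the constants are 0 or 1, by Dimitrov–Roth [DR] in classical types and Francone–Ressayre [FR] in general.
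* **Reduction.** Richmond [Ri2] and Ressayre [Re2] reduced general $P$ to maximal $P$. In classical types this leaves the non-maximal isotropic Grassmannians.
* **Isotropic Grassmannians of $k$-planes.** There are Pieri rules [PR, BKT], rules for $k=2$ [SY, Se], and a rule for $\Lambda$-(co)minuscule classes [CP]. In types B and C, Ressayre [Re1] gave a criterion for $b_{uv}^w=1$.

I know of no earlier positive rule for all Belkale–Kumar constants of isotropic Grassmannians.

### What is new

Theorem 1 gives such a rule for every $k$ in types B, C and D. Theorem 2 deduces a rule for every parabolic subgroup of every classical group. Theorem 3 disproves [KP, Theorem 3] and [Se, Theorem 1.2], and shows that their formula is an upper bound with the correct zeros. We do not treat exceptional groups or unbalanced cup product constants.

## 2. Results

Let $G$ be the symplectic or special orthogonal group of $V\oplus Z\oplus V^*$. Here $V$ is isotropic of dimension $k\ge1$, and $Z=(V\oplus V^*)^\perp$ has dimension $M$. Put $m=\lfloor M/2\rfloor$ and $n=k+m$. Assume $m\ge1$ in types B and C, and $m\ge2$ in type D. Let $P$ be the stabilizer of $V$. Then $L=GL(V)\times G_Z$, where $G_Z=Sp(Z)$ or $SO(Z)$.

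Use the standard positive roots, with $V$ having weights $\varepsilon_1,\dots,\varepsilon_k$, and put $x_i=\varepsilon_{k+1-i}$. There are two regions:

* the *base*, consisting of the roots $x_i+\omega$ with $\omega$ a weight of $Z$;
* the *top*, consisting of the roots $x_i+x_j$.

In type C the roots $2x_i$ belong to the top, unlike in [Se].

Let $\rho$ be the half-sum of the positive roots. For $w\in W^P$ put
$$y(w)=-w^{-1}\rho=-\rho+\sum_{\beta\in\Phi_w}\beta,\qquad y_i=\langle y(w),x_i\rangle .$$
Then $y_1>\dots>y_k$, the $|y_i|$ are distinct, and $w\beta<0$ exactly when $\langle y(w),\beta\rangle>0$. We attach the following data to $w$.

* The partition $\lambda(w)$ has parts $\lambda_i=\#\{\omega: x_i+\omega\in\Phi_w\}$.
* The strict partition $\alpha(w)$ has parts $\alpha_i=\#\{j\ge i: x_i+x_j\in\Phi_w\}$. We write $\ell(\alpha)$ for its number of nonzero parts.
* The dominant weight $\tau(w)$ of $G_Z$ is the restriction of $-\sum_{\beta\in\Phi_w}\beta$.
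* In types B and D, $\operatorname{sgn}(w)\in\{-,0,+\}$ is the sign of the $y_i$ of least absolute value, and $\operatorname{pos}(w)$ is the number of positive $y_i$.

If $y_i>0$ and $|y_i|$ is the $j$-th smallest of $|y_1|,\dots,|y_k|$, then $\alpha_i=j$ in type C and $\alpha_i=j-1$ in types B and D. If $y_i\le0$, then $\alpha_i=0$. When no $y_i$ is zero, we may change any of their signs and reorder them. This gives another element of $W^P$ with the same $\tau$.

To a triple $(u,v,w)$ we attach three counts.

* $f$ is the coefficient of the Schur $P$-function $P_{\alpha(w)}$ in $P_{\alpha(u)}P_{\alpha(v)}$. It counts standard shifted tableaux of shape $\alpha(w)/\alpha(u)$ that rectify to a fixed one of shape $\alpha(v)$ [St, TY].
* $N$ is the multiplicity of the irreducible $G_Z$-module $\mathcal V(\tau(w))$ in $\mathcal V(\tau(u))\otimes\mathcal V(\tau(v))$. By [Li], it counts Lakshmibai–Seshadri paths of shape $\tau(v)$ which, started at $\tau(u)$, stay dominant and end at $\tau(w)$.
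* In type D, $N_0$ is the number of these paths whose $\varepsilon_n$-coordinate is identically zero.

In types B and D, call $(u,v,w)$ *crossing* if its signs are $(-,-,+)$.

**Theorem 1.** *If $(u,v,w)$ is balanced, then*
$$
b_{uv}^w=\begin{cases}
2^{\ell(\alpha(u))+\ell(\alpha(v))-\ell(\alpha(w))}\,fN&\text{in type C},\\[2pt]
fN&\text{in types B and D, not crossing},\\[2pt]
2fN&\text{in type B, crossing},\\[2pt]
f\,\bigl(N+(-1)^{\operatorname{pos}(u)+\operatorname{pos}(v)+\operatorname{pos}(w)}N_0\bigr)&\text{in type D, crossing}.
\end{cases}
$$

The rule involves no cancellation. The exponent of 2 is nonnegative when $f\neq0$, and $N-N_0$ counts the paths that leave the hyperplane $\varepsilon_n=0$.

**Example.** Take type C with $k=3$ and $n=6$, and write elements as $(\lambda\mid\alpha)$. Let $u=v=(4,2\mid 2)$ and $w=(6,4,2\mid 3,1)$. All three have $\tau=(2,2,0)$. Here $f=2$ and $N=2$, so $b_{uv}^w=4$. Independent jeu de taquin in the two regions would give $3\cdot2=6$.

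Now consider an arbitrary parabolic subgroup. Fix $0=k_0<k_1<\dots<k_d=k$, put $I_i=\{k_{i-1}+1,\dots,k_i\}$, and let $P$ stabilize the standard flag with these dimensions. In type A take $k=n$. In the other types the flag is isotropic, with $k\ne n-1$ in type D. Up to a diagram automorphism, every proper standard parabolic subgroup arises in this way.

Let $Q$ be the stabilizer of the $k$-plane, and let $w'\in W^Q$ represent $wW_Q$. Let $\mu_i(w)$ be the partition whose parts are
$$\#\{j: k_i<j\le k,\ \varepsilon_a-\varepsilon_j\in\Phi_w\},\qquad a\in I_i .$$
Thus $\mu_i(w)$ is the row-by-row sum of the shapes of $\Phi_w$ in the regions $I_i\times I_j$ with $j>i$.

**Theorem 2.** *In every classical type, a balanced triple satisfies*
$$b_{uv}^w(G/P)=b_{u'v'}^{w'}(G/Q)\prod_{i=1}^{d-1}c_{\mu_i(u),\mu_i(v)}^{\mu_i(w)},$$
*where the factors in the product are Littlewood–Richardson numbers.*

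If $k<n$, the first factor is given by Theorem 1. If $k=n$ in type B, C or D, it is a structure constant of Schur $P$- or $Q$-functions [Pr]. In type A it is 1, and the formula is Richmond's.

**Theorem 3.** *Let $G=GL_n$, and let $e_{ij}$ be the Littlewood–Richardson number of the shapes of $\Phi_u,\Phi_v,\Phi_w$ in the region $I_i\times I_j$. Then*
$$b_{uv}^w\le\prod_{i<j}e_{ij},$$
*and one side vanishes exactly when the other does. For $n=3d$ and $k_i=3i$, there is a triple with $b_{uv}^w=d!$ and $\prod e_{ij}=2^{\binom d2}$.*

On $Fl(3,6;9)$, the formula of [KP, Theorem 3] and [Se, Theorem 1.2] therefore gives 8 for a constant equal to 6. This does not contradict the puzzle rule of [KP].

To prove Theorem 1 we apply one integral formula (§3) twice. Together with Howe duality, it determines $b_{uv}^w$ up to a rescaling of the Schubert basis (§4). Three known families of constants fix the rescaling (§5), and §6 puts the answer in positive form.

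## 3. An integral formula

The following lemma is a weighted form of the kinematic formula [Hw]. Its unweighted case is closely related to [BK, Theorem 43].

In this section $G$ is any connected reductive group. Fix a maximal compact subgroup $K$ in which $T\cap K$ is a maximal torus, and choose Weyl group representatives $\dot w\in K$. Fix a dominant $z\in i\operatorname{Lie}(T\cap K)$ with centralizer $L$. Identify $\mathfrak u$ with $(\mathfrak g/\mathfrak p)^*$.

Let $e_w\in\Lambda\mathfrak u$ be the wedge of root vectors for $\Phi_w$, and let $e_w^*\in\Lambda(\mathfrak g/\mathfrak p)$ be the wedge of the dual root vectors. Since $w\in W^P$, we have $B\cap L\subset w^{-1}Bw$ and $B^-\cap L\subset w^{-1}B^-w$. So $e_w$ is an eigenvector of $B^-\cap L$, and $e_w^*$ is an eigenvector of $B\cap L$.

Let $G'$ be a second group with such data. Let $G'\to G$ be a homomorphism with finite kernel that takes $K'$ into $K$ and $z'$ to $z$. Let $w\in W^P$ and $w'\in W'^{P'}$ satisfy
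$$|\Phi_w|=|\Phi_{w'}|,\qquad \sum_{\beta\in\Phi_w}\beta(z)=\sum_{\beta\in\Phi_{w'}}\beta(z').\tag{1}$$
Let $c$ be the coefficient of $\sigma_{w'}$ in the pullback of $\sigma_w$ along $G'/P'\to G/P$.

Let $\mathcal M$ be an irreducible $G$-module with a $K$-invariant Hermitian product $(\ ,\ )$ and a unit lowest weight vector $a$. Fix an antidominant weight $\eta$ of $G'$. Let $\xi\in\mathcal M$ be zero or a $G'$-lowest weight vector of weight $\eta$. Put $a_w=\dot w^{-1}a$ and $\xi_{w'}=\dot w'^{-1}\xi$.

**Lemma 4.** *(a) If the $z$-weight of $a_w$ exceeds that of $\xi_{w'}$, then $c\,\xi=0$.*

*(b) If these weights are equal, then*
$$\int_{K\cap L}|(la_w,\xi_{w'})|^2\,|\langle le_w,e_{w'}^*\rangle|^2\,dl=C\,C'\,c\,\|\xi\|^2$$
*with $0<C,C'<\infty$. The constant $C$ depends only on the data of $G$, on $w$, and on the isomorphism class of $\mathcal M$. The constant $C'$ depends only on the data of $G'$, on $w'$, and on $\eta$. If $G$ or $G'$ is a direct product, its constant is a product of constants belonging to the factors.*

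*Proof.* Put $\mathcal N=B^-\cap w\exp(\mathfrak u^-)w^{-1}$ and $\mathcal N'=B'\cap w'\exp(\mathfrak u'^-)w'^{-1}$. These unipotent groups act simply transitively on $B^-wP/P$ and $B'w'P'/P'$. The Iwasawa decompositions give smooth factorizations
$$\nu\dot w=\kappa p,\qquad \nu'\dot w'=\kappa'p'\qquad(\nu\in\mathcal N,\ \nu'\in\mathcal N'),$$
with $\kappa\in K$, $p\in(B^-\cap L)\exp\mathfrak u$, $\kappa'\in K'$ and $p'\in B'$. Define
$$\Psi:\mathcal N'\times(K\cap L)\times\mathcal N\to K,\qquad \Psi(\nu',l,\nu)=\kappa'l\kappa^{-1}.$$
The fibre over $g$ is in bijection with the set of points of $B'w'P'/P'$ that map into $gB^-wP/P$. By Kleiman's theorem and the Zariski density of $K$, it has $c$ points for almost all $g\in K$.

We compute the Jacobian with respect to Haar measures. We have
$$\kappa'^{-1}(d\Psi)\kappa l^{-1}=\kappa'^{-1}d\kappa'+dl\,l^{-1}-\operatorname{Ad}(l)(\kappa^{-1}d\kappa).$$
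Also $\kappa^{-1}d\kappa\equiv\operatorname{Ad}(p\dot w^{-1})(\nu^{-1}d\nu)$ modulo $\mathfrak p$, and likewise for $\kappa'$. The middle term fills $\mathfrak k\cap\mathfrak l$, and $\mathfrak k/(\mathfrak k\cap\mathfrak l)=\mathfrak g/\mathfrak p$. Up to the normalization of the measures, the Jacobian is therefore $|\det|^2$ of the complex linear map
$$\mathfrak t'\oplus\mathfrak t\to\mathfrak g/\mathfrak p,\qquad (Y',Y)\mapsto p'Y'-lpY.$$
Here $\mathfrak t'$ is spanned by the factors of $e_{w'}^*$, and $\mathfrak t$ is the common kernel of the factors of $e_w$. With $q=p'^{-1}lp\in P$, the Jacobian is thus
$$|\det(p|_{\mathfrak g/\mathfrak p})|^2\,|\langle qe_w,e_{w'}^*\rangle|^2 .$$

Next, $g=\Psi(\nu',l,\nu)$ equals $\nu'\dot w'q\dot w^{-1}\nu^{-1}$. The group $\mathcal N$ fixes $a$, and $\mathcal N'$ fixes the functional $(\,\cdot\,,\xi)$. Hence $(ga,\xi)=(qa_w,\xi_{w'})$. Schur orthogonality and the area formula give
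$$\frac{c\,\|\xi\|^2}{\dim\mathcal M}=c\int_K|(ga,\xi)|^2dg=\iiint|\det(p|_{\mathfrak g/\mathfrak p})|^2\,|(qa_w,\xi_{w'})|^2\,|\langle qe_w,e_{w'}^*\rangle|^2 .$$

The algebra $\mathfrak u$ strictly raises $z$-weights. In case (a) the integrand is therefore zero.

In case (b), using (1), both matrix coefficients depend only on the image of $q$ in $L$. The vectors $a_w$ and $e_w$ are eigenvectors of $B^-\cap L$. The functionals $(\,\cdot\,,\xi_{w'})$ and $e_{w'}^*$ are eigenvectors of $B'\cap L'$. So the triple integral equals $I\,I'\,J$, where $J$ is the integral in the statement and
$$I=\int_{\mathcal N}|\chi(p)|^2d\nu,\qquad I'=\int_{\mathcal N'}|\chi'(p')|^2d\nu'.$$
The character $\chi$ is determined by $(w,\mathcal M)$, and $\chi'$ by $(w',\eta)$. Both integrals are positive, and they factor over direct products.

It remains to show that they are finite. Apply the identity just proved with $G'=G$, $w'=w$ and $\xi=a$. Then $c=1$ and $J>0$, so $I<\infty$. The same argument for $G'$ and its irreducible module of lowest weight $\eta$ gives $I'<\infty$. ∎

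For functions on balanced triples, write $F\sim F'$ if $F=p_1(u)p_2(v)p_3(w)F'$ for some positive functions $p_1,p_2,p_3$. Apply Lemma 4 to the diagonal $G\to G\times G$ and the trivial module. Balance implies (1), so
$$b_{uv}^w\sim\int_{(K\cap L)^2}|\langle l_1e_u\wedge l_2e_v,\,e_w^*\rangle|^2\,dl_1\,dl_2.\tag{2}$$

## 4. The formula up to rescaling

Return to the setting of Theorem 1. Enlarging $V$ by a new first coordinate embeds the Grassmannian in the next one as a Schubert variety. This preserves $\Phi_w$, $c_{uv}^w$ and the data $\lambda,\alpha,\tau,\operatorname{sgn},\operatorname{pos}$. We call this *stability*. In particular we may assume $k\ge3$.

### 4.1. Howe duality

Put $\mathfrak n(V)=S^2V$ in type C and $\mathfrak n(V)=\Lambda^2V$ otherwise. As $L$-modules,
$$\Lambda\mathfrak u=\mathcal C(V):=\mathcal B(V)\otimes\Lambda\mathfrak n(V),\qquad \mathcal B(V)=\Lambda(V\otimes Z).$$
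Give these spaces the Hermitian products induced by the standard bases of $V$ and $Z$. We may take $e_w=a_w\otimes t_w$, where $a_w$ and $t_w$ are the unit monomials of the base and top of $\Phi_w$. Then $\langle\,\cdot\,,e_w^*\rangle=(\,\cdot\,,e_w)$.

Let $H=Sp_{2k}$ or $Spin_{2k}$ be the simply connected group with Lie algebra
$$\mathfrak h=\mathfrak n(V)^*\oplus\mathfrak{gl}(V)\oplus\mathfrak n(V)\subset\mathfrak g.$$
Let $\widetilde G_Z$ be $Sp(Z)$ or $O(Z)$. We use skew Howe duality [Ho, §3.8] in the following form. (See [SSW] for a related study of the homology of $\mathfrak u$.)

> The group $H$ acts on $\mathcal B(V)$, commuting with $\widetilde G_Z$, and its compact form acts unitarily. The algebra $\mathfrak{gl}(V)$ acts by the natural action minus $\frac M2\operatorname{tr}$. The space $\mathfrak n(V)$ acts by multiplication by the quadratic $\widetilde G_Z$-invariants, and $\mathfrak n(V)^*$ acts by the adjoint operators. Each $\widetilde G_Z$-isotypic component is irreducible under $\widetilde G_Z\times H$.

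The weights of $\mathcal B(V)$ are the vectors $\frac12\sum\pm\beta$, summed over the base roots. The weight of $a_w$ maximizes the pairing with $y(w)$. So $a_w$ is killed by every root vector of $\mathfrak h\oplus\mathfrak g_Z$ whose root $\beta$ satisfies $w\beta<0$. This has two consequences.

* The vector $a_w$ is a lowest weight vector for $G_Z$. It generates a $G_Z$-module $U_w\cong\mathcal V(\tau(w))^*$.
* Let $\bar w$ be the Weyl group element of $H$ whose inversion set is the top of $\Phi_w$. Then $a_w$ is the $\bar w^{-1}$-translate of an $H$-lowest weight vector, as in Lemma 4. The element $\bar w$ indexes the Schubert class of shape $\alpha(w)$ on the maximal isotropic Grassmannian of $H$.

Following [SY], call $w$ *charged* if we are in type D and $\operatorname{sgn}(w)=0$, and *neutral* otherwise. In type D, $w$ is charged exactly when the last coordinate of $\tau(w)$ is nonzero.

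Let $r\in O(Z)$ be the reflection that negates the basis vector of weight 0 in type B, or swaps the basis vectors of weights $\pm\varepsilon_n$ in type D. Suppose $w$ is neutral. Then $\Phi_w$ contains $x_i$ (type B), or both $x_i\pm\varepsilon_n$ (type D), when $y_i>0$. It contains none of these when $y_i<0$. Hence
$$ra_w=(-1)^{\operatorname{pos}(w)}a_w,\tag{3}$$
and $U_w$ is an irreducible $O(Z)$-module. If $w$ is charged, then $rU_w\not\cong U_w$ as $SO(Z)$-modules.

For any triple, define
$$\widetilde N=\begin{cases}\dim\operatorname{Hom}_{\widetilde G_Z}(U_w,U_u\otimes U_v)&\text{if }u,v,w\text{ are neutral},\\ N&\text{if }w\text{ is charged},\\ N/2&\text{otherwise}.\end{cases}$$

**Proposition 5.** *(a) On balanced triples, $b_{uv}^w\sim f\widetilde N$.*

*(b) If $|\lambda(u)|+|\lambda(v)|<|\lambda(w)|$, then $f\widetilde N=0$.*

### 4.2. Proof of Proposition 5

Let $\widehat V=V_1\oplus V_2$ be the sum of two copies of $V$, and let $\widehat H$ be the corresponding group. By stability, with $V=V_2$, each $w$ is also an element for $\widehat V$.

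**Step 1: separating the variables.** Let $(u,v,w)$ be balanced. The lowest weight vector $e_w$ generates an irreducible $GL(\widehat V)\times G_Z$-module
$$\mathcal H_w\cong S_{\pi(w)}\widehat V\otimes U_w\subset\mathcal C(\widehat V).$$
Here $S_{\pi(w)}$ is a Schur functor, and $\pi(w)$ is a partition of $|\lambda(w)|+2|\alpha(w)|$ with at most $k$ parts. Taking the weights supported on $V_i$ gives
$$\mathcal H_w(V_i):=\mathcal H_w\cap\mathcal C(V_i)\cong S_{\pi(w)}V_i\otimes U_w.$$
This is the irreducible module generated by the copy of $e_w$ in $\mathcal C(V_i)$.

Let $\phi:\mathcal H_u\otimes\mathcal H_v\to\mathcal H_w$ be the wedge product followed by orthogonal projection. Let $\phi_{ij}$ be its restriction to $\mathcal H_u(V_i)\otimes\mathcal H_v(V_j)$. By (2) and Schur orthogonality, $b_{uv}^w\sim\|\phi_{22}\|^2$ in the Hilbert–Schmidt norm. We claim that
$$\|\phi_{22}\|^2\sim\|\phi_{12}\|^2.\tag{4}$$

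Expand in orthonormal bases of $U_u,U_v,U_w$. It suffices to compare the two norms for a $GL(\widehat V)$-map $S_{\pi(u)}\widehat V\otimes S_{\pi(v)}\widehat V\to S_{\pi(w)}\widehat V$, with constants independent of the map.

Put $s=|\pi(u)|$ and $t=|\pi(v)|$, so that $|\pi(w)|=s+t$. Realize the Schur functors by self-adjoint primitive idempotents $p_u,p_v,p_w$ in the group algebras of symmetric groups. Let $\chi_u,\chi_v,\chi_w$ be the corresponding irreducible characters. By Schur–Weyl duality, the map is given by some $x\in p_w\,\mathbb C[S_{s+t}]\,(p_u\otimes p_v)$. Let $\theta=x^*x$, and let $\theta_1$ be the coefficient of the identity in $\theta$.

The first squared norm is the trace of $\theta$ on $V_2^{\otimes(s+t)}$. Since $\theta$ lies in the block of $\chi_w$, this is
$$\dim S_{\pi(w)}V\cdot\chi_w(\theta)=\theta_1\,\frac{(s+t)!\,\dim S_{\pi(w)}V}{\chi_w(1)}.$$
The second is the trace of the compression of $\theta$ to $V_1^{\otimes s}\otimes V_2^{\otimes t}$. Only the part of $\theta$ supported on $S_s\times S_t$ contributes. By primitivity, that part is a multiple of $p_u\otimes p_v$. Comparing coefficients of the identity shows that the trace is
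$$\theta_1\,\frac{s!\,\dim S_{\pi(u)}V}{\chi_u(1)}\cdot\frac{t!\,\dim S_{\pi(v)}V}{\chi_v(1)}.$$
This proves (4).

**Step 2: a second use of Lemma 4.** Identify $\mathcal B(\widehat V)=\mathcal B(V_1)\otimes\mathcal B(V_2)$, and let $K_Z$ be the compact form of $G_Z$. Schur orthogonality gives
$$\|\phi_{12}\|^2\sim\int_{K_Z^3}\int_{U(\widehat V)}|(l\,g_3a_w,\ g_1a_u\otimes g_2a_v)|^2\,|(lt_w,\ t_u\otimes t_v)|^2\,dl\,dg.\tag{5}$$
The averages over $U(V_1)\times U(V_2)$ have been absorbed in $l$.

Let $\mathcal M_w$ be the irreducible $\widehat H$-module generated by $a_w$. For fixed $g_1,g_2,g_3$, apply Lemma 4 to the following data:

* the map $H\times H\to\widehat H$, with $z$ the identity of $\mathfrak{gl}(\widehat V)$;
* the Weyl group elements $\bar w$ and $(\bar u,\bar v)$;
* the module $\mathcal M=g_3\mathcal M_w$;
* as $\xi_{w'}$, the orthogonal projection of $g_1a_u\otimes g_2a_v$ to $\mathcal M$.

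The projection is $\widehat H$-equivariant, so $\xi$ has the required form. Condition (1) says $|\alpha(u)|+|\alpha(v)|=|\alpha(w)|$. The two $z$-weights compared in the lemma differ by $|\lambda(w)|-|\lambda(u)|-|\lambda(v)|$.

Here $c$ is a pullback coefficient for the direct sum map of maximal isotropic Grassmannians. Let $\mathcal S$ be the tautological bundle. By [Pr], there is a ring homomorphism on Schur $Q$-functions with $Q_i\mapsto c_i(\mathcal S^*)$. It sends $Q_\alpha$ to $\sigma_\alpha$ in the symplectic case and to $2^{\ell(\alpha)}\sigma_\alpha$ in the orthogonal case. By the Whitney formula, pullback corresponds to the coproduct. The coefficient of $Q_{\alpha(u)}\otimes Q_{\alpha(v)}$ in the coproduct of $Q_{\alpha(w)}$ is $f$ [Ma, III.5 and III.8]. So $c=f$ in the symplectic case, and $c=2^{\ell(\alpha(u))+\ell(\alpha(v))-\ell(\alpha(w))}f$ in the orthogonal case.

Lemma 4(b), with (4) and (5), now gives
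$$b_{uv}^w\sim f\int_{K_Z^3}\|\xi\|^2\,dg.\tag{6}$$
Under the hypothesis of part (b), either $f=0$, or (1) holds and Lemma 4(a) applies. In both cases the right side of (6) is zero.

**Step 3: the remaining integral.** Under $G_Z\times\widehat H$, the vector $a_w$ generates a submodule $U_w\otimes\mathcal M_w$ of $\mathcal B(\widehat V)$. Let $\Pi_w$ be the orthogonal projection onto it. Let $\Pi_S$ be the projection onto $S=U_u\otimes U_v$. For any triple, Schur orthogonality gives
$$\int_{K_Z^3}\|\xi\|^2\,dg=\frac{\operatorname{tr}(\Pi_w\Pi_S)}{\dim U_u\,\dim U_v\,\dim U_w}.$$
It remains to show that $\operatorname{tr}(\Pi_w\Pi_S)=\widetilde N\dim U_w$.

Suppose $w$ is charged. The only irreducible $O(Z)$-module containing $U_w$ is $U_w\oplus rU_w$. By Howe duality, $\Pi_w$ is then the $SO(Z)$-isotypic projection, and the claim follows.

Suppose $w$ is neutral. Then $\Pi_w$ is the $\widetilde G_Z$-isotypic projection, which proves the claim when $u$ and $v$ are neutral. Otherwise $S\perp rS$, and $S\oplus rS$ is the $O(Z)$-module induced from $S$. Frobenius reciprocity gives
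$$\operatorname{tr}(\Pi_w\Pi_S)+\operatorname{tr}(\Pi_w\Pi_{rS})=N\dim U_w.$$
The two terms are equal, because $r$ commutes with $\Pi_w$. ∎

## 5. Fixing the rescaling

In type C put $h_0(w)=2^{\ell(\alpha(w))}$. In types B and D put $h_0(w)=\frac12$ if $\operatorname{sgn}(w)=+$, and $h_0(w)=1$ otherwise.

**Proposition 6.** *For balanced triples,*
$$b_{uv}^w=\frac{h_0(u)h_0(v)}{h_0(w)}\,f\widetilde N.$$

*Proof.* Write $b$ and $b'$ for the two sides. By Proposition 5, $b=p_1(u)p_2(v)p_3(w)\,b'$ with positive $p_i$. Both sides equal 1 on the triples $(u,1,u)$ and $(1,u,u)$. Hence
$$b=\frac{h(u)h(v)}{h(w)}\,b',\qquad h=p_1/p_1(1).$$
Each triple with $b=b'\ne0$ therefore gives $h(w)=h(u)h(v)$. We find three families of such triples.

We use the following observation each time. If $b\neq0$ and $N\le1$, then $\widetilde N\ne0$ by Proposition 5. So $\widetilde N=1$, except that $\widetilde N=\frac12$ when $w$ is neutral and $u$ or $v$ is charged.

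*(i) The Chevalley formula.* Let $s$ be the simple reflection in $W^P$. It is neutral, $h_0(s)=1$ and $U_s\cong Z$. Suppose $\Phi_w=\Phi_u\sqcup\{\beta\}$ with $\beta=x_i+\omega$ in the base. Then $(u,s,w)$ is balanced and $f=1$. Also $N\le1$, because the weights of $Z$ have multiplicity one.

Chevalley's formula gives $b=\langle x_1+\dots+x_k,\beta^\vee\rangle$. This is 2 if $\beta=x_i$ and 1 otherwise. In type C, $b'=1=b$.

In types B and D we use $y(w)=y(u)+\beta=s_\beta y(u)$. So $y_i$ increases by 1, the other $y_j$ are fixed, and the order of the $|y_j|$ is unchanged. The sign changes only in the three cases
$$y_i:\ -\tfrac12\to\tfrac12,\qquad -1\to0,\qquad 0\to1,$$
where $b'$ equals $2$, $1$ and $1$ respectively. Otherwise $b'=1$. The first case occurs exactly when $\beta=x_i$. Thus $b=b'$, and $h(w)=h(u)h(s)$.

The elements of $W^P$ with a given $\alpha$ correspond to the Weyl chambers in a convex cone cut out by the roots not in the base or its negative. A generic segment between two such chambers crosses only walls of base roots, one at a time. Therefore
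$$h(w)=h(s)^{|\lambda(w)|}g(\alpha(w))$$
for a positive function $g$ with $g(\emptyset)=1$.

*(ii) Poincaré duality.* By stability we may use the Grassmannian with $\dim V=j\le k$. Let $w$ index its point class, and let $u,v$ index dual classes, so that $y_i(v)=-y_{j+1-i}(u)$. The triple is balanced and $b=1$.

View strict partitions as sets. Then $\alpha(u)$ and $\alpha(v)$ are complementary in $\alpha(w)=[j']=\{1,\dots,j'\}$, where $j'=j$ in type C and $j'=j-1$ otherwise. So $f=1$. Also $\tau(w)=0$, so $N\le1$. In types B and D we have $\operatorname{sgn}(w)=+$ and $\operatorname{sgn}(v)=-\operatorname{sgn}(u)$. In every case $b'=1$.

Hence $g(\alpha)\,g([j']\setminus\alpha)=g([j'])$ for all $\alpha\subset[j']$. Comparing $j'$ with $j'-1$ shows that $g(\alpha\cup\{j'\})/g(\alpha)$ is independent of $\alpha\subset[j'-1]$. Thus $g(\alpha)=\prod_{p\in\alpha}g_p$, where $g_p=g(\{p\})$.

*(iii) One Pieri coefficient.* Let $1\le p<k$ in type C, and $1\le p<k-1$ otherwise. In the notation $(\lambda\mid\alpha)$, take
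$$\begin{array}{llll}
\text{type C:}&u=(m\mid1),&v=(2m\mid p),&w=(2m,m\mid p+1);\\
\text{types B, D:}&u=(M\mid1),&v=(M\mid p),&w=(M,M\mid p+1).
\end{array}$$
These elements are obtained as follows.

* In type C, the $|y_i|$ of $v$ are $m+1,\dots,n$, and those of $u$ and $w$ are $1,m+2,\dots,n$. The only positive entries of $u,v,w$ are $1$, $m+p$ and $m+p+1$ respectively.
* In types B and D, all three elements have the same absolute values $r_0<\dots<r_{k-1}$ as the identity. Their positive entries are $\{r_1\}$, $\{r_p\}$ and $\{r_0,r_{p+1}\}$. Their signs are $(-,-,+)$.

The partition that indexes a Schubert class in [BKT] is $\lambda+\alpha$. This is [Se, Propositions 1.9 and 1.11], which do not depend on [Se, Theorem 1.2]. So $\sigma_u$ is a special class of degree greater than $m$. The partition of $w$ is obtained from that of $v$ by adding a horizontal strip that meets each of the first $m$ columns.

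For such a strip, the Pieri rules [BKT, Theorems 1.1, 2.1 and 3.1] give the coefficient $2^e$, where $e$ is read from the part of the strip beyond column $m$. In type C, $e$ is the number of its connected components that miss column $m+1$. In types B and D, $e$ is the number of its components minus one. Here $e=1$ in every type, so $b=2$.

Since $f=1$ and $\tau(v)=0$, also $b'=2$. Hence $g_{p+1}=g_1g_p$.

We conclude that $h(w)=h(s)^{|\lambda(w)|}g_1^{|\alpha(w)|}$. So $h(u)h(v)=h(w)$ on every balanced triple. ∎

## 6. Proof of Theorem 1

In type C, the theorem is Proposition 6. In types B and D we may assume $f\ne0$.

To *flip* a neutral element $w$, change the sign of its $y_i$ of least absolute value. This preserves $\alpha$ and $\tau$. By (3), it tensors $U_w$ with the determinant character of $O(Z)$. Of the two elements, the one of sign $+$ has strictly larger $|\lambda|$.

Call $u$ or $v$ *wrong* if its sign is $+$, and call $w$ wrong if its sign is $-$. By Proposition 5(b), flipping any nonempty set of wrong entries of a balanced triple gives a triple with $\widetilde N=0$.

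Suppose some entry is charged. If there is a wrong entry, flipping it shows that $N=0$, so $b_{uv}^w=0=fN$. Otherwise $h_0(u)=h_0(v)=1$ and $\widetilde N/h_0(w)=N$, so again $b_{uv}^w=fN$.

Suppose all entries are neutral, and $j$ of them are wrong. Proposition 6 reads $b_{uv}^w=2^{1-j}f\widetilde N$. One flip replaces $\widetilde N$ by $N-\widetilde N$, and two flips preserve it.

* If $j\ge2$, then $\widetilde N=N=0$.
* If $j=1$, then $\widetilde N=N$ and $b_{uv}^w=fN$.
* If $j=0$, the triple is crossing and $b_{uv}^w=2f\widetilde N$.

It remains to compute $\widetilde N$ in the crossing case. In type B, $O(Z)=SO(Z)\times\{\pm1\}$, and $-1$ acts on $U_w$ by $(-1)^{|\lambda(w)|}$. Balance then gives $\widetilde N=N$.

In type D, conjugation by $r$ is the diagram automorphism $\vartheta$ of $\mathfrak{so}(Z)$. It fixes the three weights $\tau$. Let $\vartheta$ act on each $\mathcal V(\tau)$ so as to fix the highest weight vector. By (3),
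$$2\widetilde N=N+(-1)^{\operatorname{pos}(u)+\operatorname{pos}(v)+\operatorname{pos}(w)}\operatorname{tr}(\vartheta|_X),$$
where $X$ is the space of highest weight vectors of weight $\tau(w)$ in $\mathcal V(\tau(u))\otimes\mathcal V(\tau(v))$.

Let $\gamma_i$ be the simple roots of $G_Z$, with Chevalley generators $E_i$. By [PRV], taking the component along the highest weight vector of the first factor identifies $X$ with
$$\bigl\{x\in\mathcal V(\tau(v))_{\tau(w)-\tau(u)}:\ E_i^{\langle\tau(u),\gamma_i^\vee\rangle+1}x=0\text{ for all }i\bigr\}.$$
This identification commutes with $\vartheta$.

The dual canonical basis of $\mathcal V(\tau(v))$ is permuted by $\vartheta$. Each $\ker E_i^j$ is spanned by the basis elements that are killed by the $j$-th power of the crystal raising operator [Ka1]. The crystal is isomorphic to the crystal of Lakshmibai–Seshadri paths [Ka2]. This isomorphism is unique, so it commutes with $\vartheta$.

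Thus $X$ has a basis indexed by the paths counted by $N$, and $\vartheta$ permutes this basis by negating the last coordinate of a path. Hence $\operatorname{tr}(\vartheta|_X)=N_0$. ∎

## 7. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* For $P\subset Q$, write $w=w'w''$ with $w'\in W^Q$ and $w''\in W_Q\cap W^P$. Richmond's theorem [Ri2] states that
$$c_{uv}^w(G/P)=c_{u'v'}^{w'}(G/Q)\,c_{u''v''}^{w''}(Q/P)$$
whenever lengths are additive in both triples on the right.

We have $\Phi_w=\Phi_{w''}\sqcup w''^{-1}\Phi_{w'}$. Each region of $Q$ is a $W_Q$-stable union of regions of $P$. So if $(u,v,w)$ is balanced, both triples on the right are balanced, and Richmond's theorem applies.

In our situation $Q/P$ is a flag variety of $GL_k$. Apply the same argument to its projection onto the Grassmannian of $k_1$-planes, where $w''$ has shape $\mu_1(w)$. Then continue with the fibre. ∎

*Proof of Theorem 3.* **The example.** In one-line notation, let
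$$u=v=(1,d+1,2d+1\mid 2,d+2,2d+2\mid\cdots\mid d,2d,3d),$$
and let $w$ list the same blocks in reverse order. In every region, $u$ and $v$ have shape $(2,1)$ and $w$ has shape $(3,2,1)$. So the triple is balanced. For $j=d-i$ we have $\mu_i(u)=\mu_i(v)=(2j,j)$ and $\mu_i(w)=(3j,2j,j)$.

The skew shape $(3j,2j,j)/(2j,j)$ consists of three rows of length $j$, no two of which share a column. A Littlewood–Richardson filling of content $(2j,j)$ has only 1's in the first row. Its second row can contain any number of 2's from $0$ to $j$, and this number determines the filling. Hence
$$c_{(2j,j),(2j,j)}^{(3j,2j,j)}=j+1.$$
So every $e_{ij}$ equals 2, while Theorem 2 gives $b_{uv}^w=d!$. (The example was suggested by the behaviour of isotropic Schur roots in [DW].)

**The inequality.** Assume $b_{uv}^w\ne0$. By Theorem 2,
$$b_{uv}^w=c_{\mu_1(u),\mu_1(v)}^{\mu_1(w)}\,b_{\tilde u\tilde v}^{\tilde w},$$
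where $\tilde w\in S_{n-k_1}$ records the relative order of the last $n-k_1$ entries of $w$. By induction on $d$, it suffices to bound the first factor by $\prod_{j>1}e_{1j}$.

Regard the conjugate partition $\mu_1(w)^t$ as a dominant weight of $GL_{n-k_1}$. The entry of $\tilde w^{-1}\mu_1(w)^t$ belonging to a position $q>k_1$ is $\#\{a\le k_1:w(a)>w(q)\}$. So this weight is the concatenation of the conjugate shapes of $\Phi_w$ in the regions $I_1\times I_j$.

Apply Lemma 4(b) to the diagonal embedding of $GL_{n-k_1}$ and the elements $(\tilde u,\tilde v)$ and $\tilde w$. Take $\mathcal M=\mathcal V(\mu_1(u)^t)^*\otimes\mathcal V(\mu_1(v)^t)^*$ and $\eta=-\mu_1(w)^t$. Balance gives the hypotheses, and $c=b_{\tilde u\tilde v}^{\tilde w}\ne0$. The possible vectors $\xi$ form a space of dimension $c_{\mu_1(u),\mu_1(v)}^{\mu_1(w)}$.

Let $\widetilde L=\prod_{j>1}GL_{|I_j|}$. By the lemma, if $\xi\neq0$ then $\xi_{\tilde w}$ has nonzero projection to the irreducible $\widetilde L\times\widetilde L$-module generated by $a_{(\tilde u,\tilde v)}$. This projection is a lowest weight vector for the diagonal $\widetilde L$, of weight $\tilde w^{-1}\eta$. The space of such vectors has dimension $\prod_{j>1}e_{1j}$, which proves the bound.

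**Nonvanishing.** Suppose all $e_{ij}\ne0$. Then the triple is balanced. Up to sign, the regular function $\langle l_1e_u\wedge l_2e_v,e_w^*\rangle$ on $L\times L$ is the product of the corresponding functions for the regions. By (2) applied to Grassmannians, no factor vanishes identically. Since $L\times L$ is irreducible and $(K\cap L)^2$ is Zariski dense in it, the integral in (2) is positive. So $b_{uv}^w\ne0$. ∎
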